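\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Es}{\mathbb{E}}
\newcommand{\intDt}{\iint_{D_T}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[A short construction of suitable weak solutions]{A short construction of
martingale and stationary suitable weak solutions for a stochastic
Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 76D05; Secondary 35R60}
\keywords{Navier-Stokes equations, local energy inequality, martingale
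solutions, stationary solutions, globally modified equations}
\begin{abstract}
We give a short proof of Romito's existence theorems for martingale and
stationary suitable weak solutions of the 3D Navier-Stokes equations in a
bounded domain with additive white noise. The convective term is multiplied
by a scalar which makes it globally Lipschitz and preserves the local balance
of energy. One contraction and one passage to the limit then give both
theorems.
\end{abstract}
\maketitle

\section{Introduction}
A weak solution of the Navier-Stokes equations is called suitable when its
energy obeys an inequality localised in space and time. This is the class of
solutions covered by the partial regularity theory of Scheffer \cite{Sch} and
of Caffarelli, Kohn and Nirenberg \cite{CKN}, which Flandoli and Romito
\cite{FlRo1} extended to a fluid driven by white noise.

The existence of such solutions in the presence of noise, both for the initial
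value problem and in the stationary regime, is due to Romito \cite{Rom}. A
different, stochastic, form of the local energy inequality was later obtained
on the torus by Chen and Dong \cite{ChDo}.

The construction in \cite{Rom} projects the transporting velocity on finitely
many modes. It solves a linearised system by the Galerkin method, with $H^2$
estimates, and then the regularised system by a fixed point on a short time
interval. The limit is taken first path by path, and then in law, with a
variant of the Skorohod theorem designed for the pressures. Stationary solutions
need a further compactness lemma and a Gronwall-type lemma.

In this paper we replace $(u\cdot\nabla)u$ by
$$
\frac{n}{n+\|u\|_{L^4(D)}}\,(u\cdot\nabla)u .
$$
This term is globally Lipschitz from $L^4$ to $H^{-1}$, so a single contraction
gives a global, adapted solution. The factor does not depend on $x$, so the
transporting field is still solenoidal. Moreover the flux of momentum is square
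integrable, so the local energy equality holds for the weak solution itself and
no higher regularity is needed. The pressure is determined by the velocity and
can be left out of the argument in law. Finally, a stationary solution is
obtained from the same limit, by observing the $n^{\text{th}}$ approximation
from a random time uniformly distributed in $[0,n]$.

Scalar cut-offs are not new. They were used by Flandoli and Maslowski
\cite{FlMa} in two dimensions, and they define the globally modified equations
of Caraballo, Real and Kloeden \cite{CRK} (see also \cite{Rom2}). The version
with the $L^4$ norm is studied by My, Hang, Kinra, Mohan and Nguyen
\cite[Appendix A]{MHK} and by Kinra and Mohan \cite{KiMo}, who prove its
well-posedness with additive noise and, without noise, its convergence to a weak
solution. Our contribution is to use it for the local energy inequality. The
pressure is estimated by the linear theory, as in \cite{SoWa}, \cite{Lin} and
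\cite{Rom}. The averaging in time is that of Krylov and Bogoliubov, in the path
space of Sell \cite{Sel}. Stationarity is sought at the level of the
approximations as in Flandoli and Gatarek \cite{FlGa}, and higher moments are
used for uniform integrability as in \cite{FlRo2}. No result on the nonlinear
equations is taken from any of these papers.

\subsection{Notations}
Let $D\subset\mathbf{R}^3$ be a bounded smooth domain and $D_T=(0,T)\times D$.
The closures of the solenoidal fields of $C_c^\infty(D)^3$ in $L^2$ and in $H^1$
are $H$ and $V$, with norms $|u|$ and $\|u\|=|\nabla u|$. The norm of $L^q(D)$
is $\|\cdot\|_q$, and $L^r(X)$ stands for $L^r(0,T;X)$. We denote by
$\mathcal P$ the projection of $L^2$ onto $H$ and by $A:V\to V'$ the Stokes
operator. Its eigenvalues are $0<\lambda_1\le\lambda_2\le\dots$ and its
orthonormal eigenfunctions $e_k$ are smooth on $\overline D$. We set
$$
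E_T(u)=\esssup_{(0,T)}|u|^2+\int_0^T\|u\|^2\,dt .
$$
Both terms are lower semicontinuous on $L^2(H)$. By the Sobolev inequality
\begin{equation}\label{sob}
\|u\|_q\le C|u|^{1-\alpha}\|u\|^{\alpha},\qquad
\alpha=\tfrac32-\tfrac3q,\quad 2\le q\le6,
\end{equation}
$E_T(u)$ controls the norms of $u$ in $L^{10/3}(D_T)$ and in $L^{8/3}(L^4)$.

We use three classical linear results.
\begin{enumerate}
\item[(L1)] \cite[Ch.~III, \S1]{Tem} For $a\in H$ and $G\in L^2(V')$, the problem
$v'+Av=G$, $v(0)=a$, has a unique solution in $C([0,T];H)\cap L^2(V)$. It depends
continuously on $(a,G)$, and $\frac{d}{dt}|v|^2+2\|v\|^2=2\langle G,v\rangle$.
\item[(L2)] \cite[Ch.~III, Theorem 2.1]{Tem} A set bounded in $L^2(V)$, with time
derivatives bounded in $L^{4/3}(V')$, is relatively compact in $L^2(H)$.
\item[(L3)] \cite[Theorem 2.8]{GiSo} For $1<r,q<\infty$ and $G\in L^r(L^q)$ there
are a solenoidal $w\in W^{1,r}(L^q)\cap L^r(W^{2,q}\cap W^{1,q}_0)$ with $w(0)=0$,
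and $p\in L^r(W^{1,q})$, such that $\partial_tw-\triangle w+\nabla p=G$ and
$\|\nabla p\|_{L^r(L^q)}\le C\|G\|_{L^r(L^q)}$.
\end{enumerate}
Pressures are normalised to have zero mean in $D$.

\section{Definitions and main results}
We study the system
\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u+\nabla P=\triangle u+f+\partial_tB,\qquad
\Div u=0,\qquad u|_{\partial D}=0 .
\end{equation}

\subsection{Assumptions on the data}
For some $\delta\in(0,\frac12]$, as small as we like, we assume that
\begin{equation}\label{As}\tag{As}
\begin{aligned}
&u_0\in H,\qquad f\in L^2_\loc([0,\infty);H),\\
&B\text{ is a Brownian motion with values in }D(A^\delta),
\end{aligned}
\end{equation}
and we put $\sigma=\Es|B_1|^2$. A force given only on $(0,T)$ is extended by zero.

Almost every path of $B$ lies in the set $\mathcal W$ of functions
$W:[0,\infty)\to D(A^\delta)$ with $W(0)=0$ that are locally H\"older continuous of
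every order less than $\frac12$. For $W\in\mathcal W$, extended by zero to $t<0$,
the Stokes problem
$$
z(t)+\int_0^tAz\,dr=\int_0^tf\,dr+W(t)
$$
is solved, as one checks on each eigenfunction, by
$$
z[W](t)=\int_0^te^{-(t-r)A}f(r)\,dr
+\int_0^\infty Ae^{-rA}\bigl(W(t)-W(t-r)\bigr)\,dr .
$$
We have $z=z[W]\in C([0,\infty);V)$. Indeed, for $t\le T$ the $k^{\text{th}}$
coefficient of the first term has square at most
$\lambda_k^{-1}\int_0^T\langle f,e_k\rangle^2$. The second integrand is bounded in
$V$ by $Cr^{\delta-3/2}e^{-\lambda_1r/2}\,r^{(1-\delta)/2}$, which is integrable.

The field $W(t)-z(t)+\int_0^t(\triangle z+f)\,dr$ vanishes on $V$, hence it is the
gradient of a function $\widetilde Q(t)\in L^2(D)$. The Stokes pressure is the
distribution $Q=\partial_t\widetilde Q$.

\subsection{Martingale suitable weak solutions}
Following \cite{Rom}, the energy inequalities are written for the difference
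between $u$ and $z$.

\begin{definition}\label{detsws}
Let $W\in\mathcal W$. A pair $(u,P)$ is a suitable weak solution on $(0,T)$, with
noise $W$, if $v=u-z[W]$ and $\pi=P-Q$ have the following properties:
\begin{enumerate}
\item[(i)] $v:[0,T]\to H$ is weakly continuous;
\item[(ii)] $v\in L^\infty(H)\cap L^2(V)$ and $\pi\in L^{5/3}_\loc(D_T)$;
\item[(iii)] $\partial_tv-\triangle v+(u\cdot\nabla)u+\nabla\pi=0$ in the sense of
distributions on $D_T$;
\item[(iv)] for almost every $s$ and every $t\in[s,T]$,
$$
|v(t)|^2+2\int_s^t\|v\|^2\,dr\le|v(s)|^2
+2\int_s^t\!\!\int_Dz\cdot(u\cdot\nabla)v ;
$$
\item[(v)] for every non-negative $\phi\in C_c^\infty(D_T)$,
\begin{align*}
2\intDt|\nabla v|^2\phi\le{}&\intDt|v|^2(\partial_t\phi+\triangle\phi)
+2\intDt\pi\,v\cdot\nabla\phi\\
&+\intDt(|v|^2+2v\cdot z)\,u\cdot\nabla\phi
+2\intDt\phi\,z\cdot(u\cdot\nabla)v .
\end{align*}
\end{enumerate}
\end{definition}

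\begin{definition}\label{marsws}
A martingale suitable weak solution consists of a filtered probability space, a
Brownian motion $W$ for that filtration with the law of $B$, an adapted process
$u$ and a pressure $P=\pi+Q$. For every $T$ we require that $(u,\pi)$ be a random
variable in $L^2(H)\times L^{5/3}_\loc(D_T)$, and that $(u,P)$ be almost surely a
suitable weak solution on $(0,T)$ with noise $W$.
\end{definition}

\begin{theorem}\label{thmar}
Under \eqref{As}, system \eqref{NS} has a martingale suitable weak solution with
$u(0)=u_0$ such that, for $s=0$ and for almost every $s>0$, and for all $t>s$,
\begin{align}
\Es|u(t)|^2+\Es\int_s^t\|u\|^2\,dr
&\le\Es|u(s)|^2+\int_s^t\|f\|_{V'}^2\,dr+\sigma(t-s),\label{mean}\\
\Es\sup_{[s,t]}|u|^2+\Es\int_s^t\|u\|^2\,dr
&\le2\Es|u(s)|^2+2\int_s^t\|f\|_{V'}^2\,dr+14\sigma(t-s).\label{sup}
\end{align}
\end{theorem}

\begin{remark}\label{printed}
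This is Theorem 2.5 of \cite{Rom}, with adaptedness made explicit and with the
following corrections to the printed text (we refer to the arXiv version).

(a) The last factor $2$ in (iv) and the square of $\|f\|_{V'}$ in \eqref{mean} are
restored. The range of $s$, not specified there, is the one used in its proofs.

(b) Inequality \eqref{sup} is printed with $|u_0|^2$ and $\int_0^t$ on the right.
For $s>0$ that is false, as one sees with $u_0=0$, $f=0$ and $t\downarrow s$. The
form above is the one applied in \cite{Rom} to stationary solutions.

(c) Our constant is $14\sigma=2\sigma(1+C_1^2)$ with $C_1^2=6$. The printed one,
$2\sigma(1+\sigma C_1^2)$, comes from writing $\sigma$ for $\sqrt\sigma$ in the
Burkholder-Davis-Gundy inequality. It follows from ours for $\sigma\ge1$, and we
do not claim it for small $\sigma$.

(d) In \cite{Rom} the sum $P=\pi+Q$ is also listed as an element of
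$L^{5/3}_\loc$. By (ii), this holds for our solution, as for any other, exactly
when $Q\in L^{5/3}_\loc$. That is a property of the data alone, and
Remark~\ref{remQ} shows that it can fail under \eqref{As}.
\end{remark}

\subsection{Stationary solutions}
Here $f\in L^2(D)^3$ does not depend on time. Its gradient part can be included
in $Q$, so we replace $f$ by $\mathcal Pf$. On the Polish space
$$
\mathcal X=L^2_\loc([0,\infty);H)\times C([0,\infty);H)
$$
the shifts $\tau_t(u,W)=(u(t+\cdot),W(t+\cdot)-W(t))$ act continuously. Let
$\mathcal S\subset\mathcal X$ consist of the pairs such that $W\in\mathcal W$ and
$u$, with some pressure, is a suitable weak solution with noise $W$ on every
$(0,T)$. A Borel probability measure on $\mathcal S$ is identified with its image
in $\mathcal X$, and is called stationary if it is invariant under all $\tau_t$.
The next statement is Theorem 2.11 of \cite{Rom}.

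\begin{theorem}\label{thstat}
There is a stationary probability measure $\mu$ on $\mathcal S$ which is the law
of a martingale suitable weak solution; in particular its second marginal is the
law of $B$. For some finite constant $C_\mu$,
$$
\int_{\mathcal S}\int_s^t\|u\|^2\,dr\,d\mu=C_\mu(t-s),\qquad0\le s\le t,
$$
and $C_\mu>0$ except in the unforced case $\sigma=0$, $\mathcal Pf=0$.
\end{theorem}

\section{Proofs of the existence theorems}
We first solve the modified equation for a given path and show that limits of
its solutions are suitable. Then we pass to the limit in law, once for both
theorems.

\subsection{The path-wise approximation}
For $u\in L^4(D)^3$ define $\theta_n(u)\in(0,1]$ and $N_n(u)\in V'$ by
$$
\theta_n(u)=\frac{n}{n+\|u\|_4},\qquad
\langle N_n(u),\varphi\rangle=-\theta_n(u)\int_Du\cdot(u\cdot\nabla)\varphi .
$$
Then $\|N_n(u)\|_{V'}\le\|u\|_4^2$, and $\langle N_n(u),u\rangle=0$ for $u\in V$.
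If $\|u\|_4\ge\|w\|_4$, then
\begin{equation}\label{lip}
\begin{aligned}
\|N_n(u)-N_n(w)\|_{V'}
&\le\theta_n(u)\|u\otimes u-w\otimes w\|_2+|\theta_n(u)-\theta_n(w)|\,\|w\|_4^2\\
&\le2n\|u-w\|_4+n\|u-w\|_4 .
\end{aligned}
\end{equation}

\begin{lemma}\label{exist}
For $a\in H$ and $z\in C([0,T];V)$, the problem
\begin{equation}\label{Mn}
v'+Av+N_n(v+z)=0,\qquad v(0)=a,
\end{equation}
has a unique solution in $C([0,T];H)\cap L^2(V)$, and it depends continuously on
$(a,z)$.
\end{lemma}
\begin{proof}
For $y\in L^2(L^4)$ let $\Gamma y$ be the solution given by (L1) with
$G=-N_n(y+z)$. By \eqref{lip}, $w=\Gamma y_1-\Gamma y_2$ satisfies
$\frac{d}{dt}|w|^2+\|w\|^2\le9n^2\|y_1-y_2\|_4^2$. By \eqref{sob},
$\lambda^{1/4}\|w\|_4^2\le C(\lambda|w|^2+\|w\|^2)$ for all $\lambda>0$. Multiplying
the first inequality by $e^{-\lambda t}$ and integrating, we get
$$
\lambda^{1/4}\int_0^Te^{-\lambda t}\|w\|_4^2\,dt
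\le9Cn^2\int_0^Te^{-\lambda t}\|y_1-y_2\|_4^2\,dt .
$$
For large $\lambda$, $\Gamma$ is a contraction in this weighted norm, uniformly in
$(a,z)$. Its fixed point is therefore continuous in $(a,z)$, in $L^2(L^4)$ and
then, by (L1), in the stated space.
\end{proof}

With $u=v+z$, equation \eqref{Mn} and inequality \eqref{sob} give, uniformly in $n$,
\begin{equation}\label{der}
\|v'\|_{L^{4/3}(V')}\le C_T\bigl(E_T(v)^{1/2}+E_T(u)\bigr).
\end{equation}

\begin{lemma}\label{balance}
Let $v$ solve \eqref{Mn}, and put $u=v+z$ and $b=\theta_n(u)u$. There is a pressure
$\pi$ such that $\|t\pi\|_{L^{5/3}(D_T)}$ obeys the bound \eqref{der}, and
{\rm(iii)}, {\rm(iv)}, {\rm(v)} hold as equalities with $b\cdot\nabla$ in place of
$u\cdot\nabla$, {\rm(iv)} being valid for all $s\le t$.
\end{lemma}
\begin{proof}
Let $G=-(b\cdot\nabla)u$. By \eqref{sob},
$\|G\|_{15/14}\le\|u\|_{30/13}\|u\|\le C|u|^{4/5}\|u\|^{6/5}$, so the norm of $G$ in
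$L^{5/3}(L^{15/14})$ is at most $CE_T(u)$. Let $(w,p)$ be given by (L3) for these
exponents and the force $v+tG$. Since $W^{2,15/14}\subset L^2$, we have $w(t)\in H$
for almost every $t$. Both $\langle w,e_k\rangle$ and $\langle tv,e_k\rangle$ solve
$$
y'+\lambda_ky=\int_D(v+tG)\cdot e_k,\qquad y(0)=0,
$$
hence $w=tv$. Thus $\pi=p/t$ satisfies (iii), and the bound follows from
$W^{1,15/14}\subset L^{5/3}$.

Property (iv) is the identity in (L1), because
$\int_Dv\cdot(b\cdot\nabla)u=-\int_Dz\cdot(b\cdot\nabla)v$. For (v), mollify (iii) in
space and time, multiply by $2\phi$ times the mollified $v$, and integrate by
parts. The mollification can be removed, since $u\otimes b$ and $\nabla v$ are in
$L^2(D_T)$ (recall that $\|b\|_4\le n$), $\pi\in L^{5/3}_\loc$ and $v\in L^{5/2}(D_T)$.
We obtain
$$
2\intDt|\nabla v|^2\phi=\intDt\Bigl[|v|^2(\partial_t\phi+\triangle\phi)
+2\pi\,v\cdot\nabla\phi+2u\cdot(b\cdot\nabla)(\phi v)\Bigr].
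$$
As $\Div b=0$, we have $2\int_D\phi\,v\cdot(b\cdot\nabla)v=-\int_D|v|^2b\cdot\nabla\phi$,
and the last term takes the form required in (v).
\end{proof}

\begin{lemma}\label{limit}
Along a sequence $n\to\infty$, let $v_n$ solve \eqref{Mn} with data $(a_n,z_n)$.
Suppose that $z_n\to z$ in $C([0,T];V)$, $v_n\to v$ in $L^2(H)$ and
$\sup_nE_T(v_n)<\infty$. Then $v$ has a version such that
$v_n(t)\rightharpoonup v(t)$ in $H$ for every $t$, and {\rm(i)--(v)} hold for $u=v+z$
and some $\pi$ with $t\pi\in L^{5/3}(D_T)$.
\end{lemma}
\begin{proof}
By \eqref{der}, for each $k$ the functions $\langle v_n,e_k\rangle$ are
equicontinuous, so they converge uniformly. With the bound on $E_T(v_n)$, this
gives the first claim and (i). The same bound gives $E_T(v)<\infty$ and
$\nabla v_n\rightharpoonup\nabla v$ in $L^2(D_T)$.

By interpolation, $v_n\to v$ and $u_n=v_n+z_n\to u$ in $L^2(L^4)\cap L^3(D_T)$. Since
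$1-\theta_n(u_n)\le\|u_n\|_4/n$ tends to zero in measure on $(0,T)$, also
$$
b_n=u+\theta_n(u_n)(u_n-u)-(1-\theta_n(u_n))u\longrightarrow u
\quad\text{in }L^2(L^4)\cap L^3(D_T).
$$
In particular $z_n\otimes b_n\to z\otimes u$ in $L^2(D_T)$. Along a subsequence,
$t\pi_n\rightharpoonup t\pi$ in $L^{5/3}(D_T)$ and $v_n(s)\to v(s)$ in $H$ for almost
every $s$. Hence, in Lemma~\ref{balance}, all the terms of (iii) and the right-hand
sides of (iv) and (v) converge. The left-hand sides of (iv) and (v) are weakly
lower semicontinuous.
\end{proof}

\subsection{The limit in law}
Let $a$ be a random variable in $H$, independent of $B$, with $\Es|a|^2<\infty$.
By Lemma~\ref{exist}, applied on every $[0,T]$ with $z=z[B]$, the process $u=v+z$
is the unique solution of
\begin{equation}\label{SMn}
u(t)+\int_0^t\bigl(Au+N_n(u)\bigr)\,dr=a+\int_0^tf\,dr+B_t ,
\end{equation}
and it is adapted to the filtration generated by $a$ and $B$.

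\begin{lemma}\label{moments}
The solution of \eqref{SMn} satisfies \eqref{mean} and \eqref{sup} for all
$0\le s<t$. If $a=u_0$, then $\Es|u(t)|^4$ is bounded uniformly in $n$ and $t\le T$.
\end{lemma}
\begin{proof}
Apply It\^o's formula to $\langle u,e_k\rangle^2$ and sum over $k$. The sum of the
drifts converges because $u\in L^2(V)$ and $Au+N_n(u)\in L^2(V')$, and that of the
stochastic integrals converges in probability. We get
\begin{equation}\label{ito}
|u(t)|^2+2\int_s^t\|u\|^2\,dr=|u(s)|^2+2\int_s^t\langle f,u\rangle\,dr
+\sigma(t-s)+2(M_t-M_s),
\end{equation}
where $M_t=\int_0^t\langle u,dB\rangle$ has quadratic variation
$d[M]_t\le\sigma|u|^2dt$. Put $F=\int_s^t\|f\|_{V'}^2$ and
$m=\Es|u(s)|^2+\frac12F+\sigma(t-s)$. For $r\in[s,t]$, Young's inequality gives
\begin{equation}\label{path}
|u(r)|^2\le|u(s)|^2+\tfrac12F+\sigma(t-s)+2(M_r-M_s).
\end{equation}
With $s=0$, stopping and Fatou's lemma show that $\Es|u|^2$ is locally bounded, so
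$M$ is a square integrable martingale. Then $\Es|u(r)|^2\le m$ and
$\Es(M_t-M_s)^2\le\sigma(t-s)m$. Squaring \eqref{path} with $s=0$ gives the fourth
moment, while Doob's inequality gives
$$
\Es\sup_{[s,t]}|u|^2\le m+4\sqrt{\sigma(t-s)m}\le\tfrac43m+12\sigma(t-s).
$$
Finally, the expectation of \eqref{ito} yields, for $0<\eta<2$,
$$
\Es|u(t)|^2+(2-\eta)\Es\int_s^t\|u\|^2\,dr\le\Es|u(s)|^2+F/\eta+\sigma(t-s).
$$
For $\eta=1$ this is \eqref{mean}. Taking $\eta=\frac12$, multiplying by $\frac23$
and adding the previous estimate, we obtain \eqref{sup}.
\end{proof}

\begin{proposition}\label{main}
For each $n$ let $u_n$ solve \eqref{SMn} with a Brownian motion $B_n$ having the law
of $B$ and an initial value $a_n$ independent of $B_n$. Assume that
$\sup_n\Es|a_n|^2<\infty$. Then, along a subsequence, copies of $(u_n,B_n)$ converge
almost surely in $\mathcal X$ to a martingale suitable weak solution $(u,W)$, with
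$\Es E_T(u)<\infty$ for all $T$. If $a_n=u_0$ for all $n$, then $u(0)=u_0$.
\end{proposition}
\begin{proof}
Let $z_n=z[B_n]$ and $v_n=u_n-z_n$. The law of $(z_n,B_n)$ in
$C([0,\infty);V)\times C([0,\infty);H)$ does not depend on $n$. By
Lemma~\ref{moments}, $\sup_n\Es E_T(u_n)<\infty$, so $E_T(v_n)$ is bounded in
probability for each $T$. By \eqref{der} and (L2), the $v_n$ are tight in
$L^2_\loc([0,\infty);H)$. By the theorems of Prohorov and Skorohod, we may assume that
a subsequence of $(v_n,z_n,B_n)$ converges almost surely to some $(v,z,W)$. We set
$u=v+z$.

The copies still solve \eqref{Mn}. Indeed this says that $v_n$ is the image of
$(v_n(0),z_n)$ under the continuous map of Lemma~\ref{exist}, which is a Borel
condition because $v_n(0)=\lim_jj\int_0^{1/j}v_n$. Likewise $(z,W)$ has the law of
$(z[B],B)$, so $W\in\mathcal W$ and $z=z[W]$ almost surely.

By Fatou's lemma, $\Es E_T(u)\le\Es\liminf_nE_T(u_n)<\infty$. So for almost every
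$\omega$ and every integer $T$, Lemma~\ref{limit} applies to a further subsequence,
depending on $\omega$ and $T$. It gives (i)--(v) and the claim on $u(0)$.

The pressure does not depend on this subsequence, nor on $T$, since (iii) determines
it. Moreover (iii) expresses $\intDt\pi\Div\varphi$, for $\varphi\in C_c^\infty(D_T)^3$,
as a continuous function of $(u,v)\in L^2(H)^2$. Countably many of these functionals
separate the points of the separable Banach space of zero-mean functions with
$t\pi\in L^{5/3}(D_T)$, hence they generate its Borel sets. Thus $\pi$ is measurable.

Finally, the increments of $B_n$ after time $t$ are independent of the restriction
of $(u_n,B_n)$ to $[0,t]$, and independence is preserved in the limit. So $W$ is a
Brownian motion for the usual augmentation of the filtration generated by the
restrictions of $(u,W)$. The process $u$ is adapted, since $u(t)$ is the weak limit
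of $j\int_t^{t+1/j}u$.
\end{proof}

\subsection{The proof of Theorem \ref{thmar}}
Apply Proposition~\ref{main} with $a_n=u_0$. Only \eqref{mean} and \eqref{sup} remain
to be checked. By the bound on the fourth moments, $u_n\to u$ in
$L^2(\Omega\times(0,T);H)$ for every $T$. Hence, along a subsequence,
$\Es|u_n(s)|^2\to\Es|u(s)|^2$ for all $s$ in a set $I$ of full measure containing $0$.

For a weakly continuous path the supremum of $|u|$ on $[s,t]$ equals the essential
supremum. So Lemma~\ref{moments}, lower semicontinuity and Fatou's lemma give
\eqref{sup} for $s\in I$ and $t>s$, and \eqref{mean} for $s<t$ both in $I$. For any
other $t>s$, take $t_j\downarrow t$ in $I$ and use
$|u(t)|\le\liminf_j|u(t_j)|$. \qed

\subsection{The proof of Theorem \ref{thstat}}
Let $U_n$ solve \eqref{SMn} with $a=0$. Let $S_n$ be uniformly distributed in $[0,n]$
and independent of $B$, and set $(u_n,B_n)=\tau_{S_n}(U_n,B)$. Conditioning on $S_n$,
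we see that $B_n$ has the law of $B$ and is independent of $a_n=U_n(S_n)$. Since $f$
is constant, $u_n$ solves \eqref{SMn} with these data. By Poincar\'e's inequality and
Lemma~\ref{moments},
$$
\Es|a_n|^2\le\frac1{n\lambda_1}\Es\int_0^n\|U_n\|^2\,dt
\le\frac{\sigma+\|f\|_{V'}^2}{\lambda_1}.
$$
Let $(u,W)$ be the limit given by Proposition~\ref{main}, and $\mu$ its law on
$\mathcal S$. For $\Phi$ bounded and continuous on $\mathcal X$,
$$
\bigl|\Es\Phi(\tau_t(u_n,B_n))-\Es\Phi(u_n,B_n)\bigr|\le\frac{2t}n\sup|\Phi| ,
$$
so $\mu$ is stationary. The function $t\mapsto\Es\int_0^t\|u\|^2$ is finite,
non-decreasing and, by stationarity, additive. Hence it equals $C_\mu t$. If
$C_\mu=0$, then $u=0$ and \eqref{NS} reduces to $W(t)=-t\mathcal Pf$, which forces
$\sigma=0$ and $\mathcal Pf=0$. \qed

\medskip
We close with the example announced in Remark~\ref{printed}(d). It plays no role in
the proofs.

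\begin{remark}\label{remQ}
Let $D$ be a ball, $f=0$, $\delta<\frac14$ and $\frac14<\gamma<\frac12-\delta$. Take
$\varphi\in C_c^\infty(D)^3$ with $\int_D\varphi\ne0$, and write
$h=\mathcal P\varphi=\varphi-\nabla q$. If $h$ vanished on $\partial D$, then $q$ would
be constant there and $\int_D\varphi=\int_Dh+\int_D\nabla q=0$. Elements of
$D(A^\gamma)\subset H^{2\gamma}$ have zero trace, so $h\notin D(A^\gamma)$. Hence there
is $g\in D(A^\delta)$ such that the numbers
$c_k=\langle g,e_k\rangle\langle h,e_k\rangle$ are non-negative and
$\sum\lambda_k^{\gamma+\delta}c_k=\infty$. The function
$K(r)=\sum(1-e^{-r\lambda_k})c_k$ then satisfies
$\int_0^tr^{-\gamma-\delta}K'(r)\,dr=\infty$, so that $K'\notin L^2(0,t)$, for all $t>0$.

Let $B=\beta g$, with $\beta$ a real Brownian motion, and
$$
Y_t=\langle B_t-z(t),\varphi\rangle=\int_0^tK(t-r)\,d\beta_r,\qquad
Y'=\langle\nabla Q,\varphi\rangle-\langle z,\triangle\varphi\rangle .
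$$
If $Q$ were almost surely in $L^1_\loc(D_T)$, then $Y$ would be almost surely
differentiable at some fixed $t>0$. Its Gaussian difference quotients would have
bounded variances, and Fatou's lemma would give $K'\in L^2(0,t)$, a contradiction.
\end{remark}

\end{document}
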